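\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Completely exceptional electrodynamics in arbitrary dimension and envelopes of Born--Infeld Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension $D\ge 4$, all theories of nonlinear electrodynamics which are invariant under the full Lorentz group, analytic in weak fields with a Maxwell limit, and have only linearly degenerate waves. For odd $D$ and for $D\ge 10$ there are exactly two explicit families, both containing the Born--Infeld theory. Further solutions exist precisely for $D=4,6,8$. They are envelopes of one-parameter families of Born--Infeld Lagrangians.

\bigskip
Subj. Class.: Mathematical Physics, Partial Differential Equations.
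\end{abstract}

\section{Introduction}

The equations of nonlinear electrodynamics
\begin{equation}
\partial_\mu\frac{\partial W}{\partial F_{\mu\nu}}=0,\qquad dF=0
\label{ned}
\end{equation}
form a system of conservation laws for a two-form $F$ on $D$-dimensional Minkowski space, with Lagrangian $-W/2$. The system is called {\it completely exceptional} if each characteristic speed is constant along the corresponding wave \cite{Lax}, \cite{Boi}. Simple waves then do not steepen into shocks. We call such functions $W$ {\it exceptional} for short.

Put $r=[D/2]$ and define $t_1,\dots,t_r$ by $\det(1+zF)=\prod(1+z^2t_i)$. Their elementary symmetric functions $e_j$ are the invariants of $F$, with $e_1=\frac12F_{\mu\nu}F^{\mu\nu}$. Throughout, $W$ is an analytic function of $e_1,\dots,e_r$ near the origin, with $\partial W/\partial e_1\neq0$. Two functions are {\it equivalent} if they differ by an affine change of $W$ and a rescaling $t_i\to\gamma t_i$, $\gamma\ne0$. We write
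$$
P(w)=\prod_i(1+wt_i),\qquad B_w=\frac2w\left(\sqrt{P(w)}-1\right),\qquad B_0=e_1 .
$$

{\bf Example 1.} The Maxwell theory $B_0$ and the Born--Infeld theory $B_w$ \cite{BI} are exceptional.

The search for exceptional Lagrangians was begun by Boillat \cite{Boi}, who found an exceptional deformation of Born--Infeld theory in four dimensions. Born--Infeld theory is often described as the only nonlinear electrodynamics without shocks (see, e.g., \cite{Gib}), but the classical uniqueness theorem \cite{Boi}, \cite{Ple} assumes the absence of birefringence; see also \cite{RT}. Without this assumption, Deser, McCarthy and Sar{\i}o\u{g}lu \cite{DMS} found all exceptional functions of $e_1$ alone, which settles the case $D=3$. For $D=4$, McCarthy and Sar{\i}o\u{g}lu \cite{MS} reduced the problem to two third order equations and left their solution open, even for duality invariant theories. For $D\ge5$, where the Born--Infeld action arises from open strings \cite{FT}, we know of no classification. The next two examples indicate what it has to contain.

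{\bf Example 2.} The function $W=\sum\sqrt{1+t_i}$, equivalent to ${\rm tr}\sqrt{1-F^2}$, is exceptional in every dimension.

{\bf Example 3.} The stationary value of
$$
\frac1w\left(1+\sqrt{\frac{P(w)}{1-w}}\right)
$$
with respect to $w$, near $w=3/4$, is exceptional for $D\le8$ and for no larger $D$.

Our main result is the complete list.

\begin{theorem}\label{main}
Let $D\ge4$. A function $W$ is exceptional if and only if it is equivalent to one of the following.

\medskip\noindent{\bf I.} For any $D$, the solution vanishing at the origin of
$$
W+aW^2=e_1+c_2e_2+\dots+c_re_r .
$$

\noindent{\bf II.} For any $D$,
$$
W=\sum_{j=1}^r b_j\,e_j(s_1,\dots,s_r),\qquad s_i=\sqrt{1+t_i}.
$$

\noindent{\bf III.} For $D=6,8$, the stationary value of $\alpha+\frac12\beta B_w$ with respect to $\beta$, near $\beta=1$, where
$$
\alpha=\frac{\beta^2+1-2b}{\beta-b},\qquad w=\frac{\beta^2-b^2}{\beta^2+1-2b}.
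$$
Here $b\ne1$ is arbitrary for $D=6$, and $b=1/2$ for $D=8$.

\medskip\noindent{\bf IV.} For $D=4,6,8$, the stationary value of $\alpha+\frac12\beta B_w+\tau\sqrt{e_r}$ with respect to $\tau$, near $\tau=x=0$, where
$$
w=w_0+\nu x,\quad \beta=\sqrt{(1+px)^2+qwx},\quad
\alpha=\frac{qx}{\beta+1+px},\quad \tau^2=x+\varkappa x^2 .
$$
Here $q\neq0$, and $\varkappa$ is the coefficient of $x^2$ in $\beta^2w^{r-2}$. For $D=6,8$ one requires $p^2+q\nu=0$, and for $D=8$ also $\nu(2p+qw_0)=0$.
\end{theorem}

The stationary points in III and IV are nondegenerate. The function IV is analytic in $e_r$ because of the symmetry $\tau\to-\tau$.

\begin{corollary}\label{cor}
For $D=4$, an exceptional function which agrees with $B_w$ up to fourth order in $F$ equals $B_w$. In particular, the only duality invariant exceptional theories are those of Maxwell and Born--Infeld.
\end{corollary}

\noindent{\bf Remark.} Our hypotheses exclude terms odd in the Pfaffian of $F$, and Lagrangians singular at $F=0$. Causality is not imposed. For instance, family I contains the four-dimensional models of \cite{Kru}, whose causality is studied in \cite{RT2}. A different auxiliary field construction based on Born--Infeld theory is used in \cite{KR} to produce self-dual models.

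In section 2 we reduce the problem to one for scalar fields. Section 3 shows that the listed functions are exceptional. The converse is proved in section 4 for odd $D$ and in section 5 for even $D$. Three lemmas needed in section 5 are proved in the Appendix.

\section{Exceptional waves and the reduction to scalar fields}

Put $h_i=\partial W/\partial t_i$ and $W_{ij}=\partial^2W/\partial t_i\partial t_j$, and normalize $h_i(0)=1$. A wave with covector $k$ changes $F$ by $k\wedge\eta$. We therefore restrict $W$ to a {\it slice}:
$$
\ell(\eta)=W(F+k\wedge\eta),\qquad A=\ell''(0),\qquad C(\eta)=\ell'''(0)(\eta,\eta,\eta),
$$
with $\eta$ taken modulo $k$. The covector $k$ is characteristic if $\ker A\ne0$, and the elements of $\ker A$ are its polarizations.

Write $k=(\omega,{\bf k})$ with $|{\bf k}|=1$. For weak fields the characteristic roots $\omega$ are near $\pm1$, and it suffices to consider those near $1$. The form $\langle\ ,\ \rangle=-\partial_\omega A$ is positive on $\ker A$. For generic $(F,{\bf k})$ each root is analytic and its kernel has locally constant dimension. Let $\delta\omega(\eta)$ be the derivative of the root along $k\wedge\eta$. Exceptionality means that $\delta\omega(\eta)=0$ for $\eta\in\ker A$.

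Differentiating $Av=0$ gives
\begin{equation}
\ell'''(\eta,v,v')=\delta\omega(\eta)\,\langle v,v'\rangle,\qquad v,v'\in\ker A .
\label{pert}
\end{equation}
If $\dim\ker A\ge2$ and $\eta\in\ker A$, take $v=v'$ orthogonal to $\eta$. The symmetry of $\ell'''$ then gives $\delta\omega(\eta)=0$, which is Boillat's theorem on multiple roots \cite{Boi2}. Thus $W$ is exceptional if and only if
\begin{equation}
C(\eta)=0\quad\mbox{whenever }\ker A\mbox{ is spanned by }\eta .
\label{CE}
\end{equation}
In that case $C$ vanishes on the kernel of every root for generic $(F,{\bf k})$. Simple roots form smooth hypersurfaces in the space of pairs $(F,k)$, which we call {\it sheets}. It is enough to check (\ref{CE}) at generic points of each sheet.

Geometrically, (\ref{CE}) says that the polarization is tangent to the sheet. Its integral curves, the {\it wave curves}, then lie in slices, and $\nabla\ell$ is constant along them. So the map $\eta\mapsto\nabla\ell$ contracts its critical hypersurface. This is a variational form of the description of linear degeneracy by degenerate focal hypersurfaces, due to Agafonov and Ferapontov \cite{AF1}, \cite{AF2}.

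With $\pi=\nabla\ell(0)$, condition (\ref{CE}) is a property of a critical point of $\ell-\pi\cdot\eta$. It is unchanged by complex analytic changes of coordinates, and by eliminating variables in which the function is nondegenerately stationary.

\medskip

For $m\ge r$, let $\Sigma(m,r)$ be the theory of $r$ scalar fields on $m$-dimensional Minkowski space with Lagrangian $W(t)$. Here $t_i$ are the eigenvalues of the Gram matrix $X=M^*M$ of the $m\times r$ gradient $M$. Its slices are $\ell(\eta)=W(M+k\otimes\eta)$, $\eta\in\mathbb R^r$, and everything above applies.

In this theory $\partial_\omega A$ is close to $-4$ times the identity. Hence there are $r$ roots near $1$, counted with the dimensions of their kernels. Polarizations of different roots $\omega,\omega'$ are orthogonal with respect to $(A(\omega)-A(\omega'))/(\omega-\omega')$. So there is always a nearly orthonormal basis of polarizations.

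\begin{lemma}\label{red}
A function $W$ is exceptional for (\ref{ned}) if and only if it is exceptional for $\Sigma(D-r,r)$.
\end{lemma}

\noindent{\it Proof:} A generic $F$ splits spacetime into $r$ orthogonal invariant planes and, for odd $D$, a line. Given a generic characteristic $k$, choose orthogonal axes in each plane, the first along the projection of $k$. Let $E_2$ be the span of the second axes and $E_1=E_2^\perp$, so that $k\in E_1$. The space $E_1$ is Lorentzian. Otherwise $k$ would be purely spatial in a frame in which $F$ is small, and so not characteristic.

Now $F$ is given by a matrix $M\in E_1\otimes E_2$ with the same $t_i$. The polarizations $\eta\in E_2$ give the slices of $\Sigma(D-r,r)$. In both theories the invariants of a generic point are the $t_i$ and the squared projections of $k$, so generic points correspond.

The reflection of $E_2$, composed with $F\to-F$, preserves $W$ and the background. It fixes $k\wedge E_2$ and reverses $k\wedge E_1$. Hence $A$ is block diagonal and $C$ vanishes on $E_1$. A simple polarization therefore either lies in $E_1$, where (\ref{CE}) is automatic, or is a simple polarization of the scalar theory. Conversely, a generic scalar polarization belongs to the kernel of a generic root of (\ref{ned}). Q.E.D.

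\begin{lemma}\label{trunc}
Let $W$ be exceptional for $\Sigma(m,r)$. Fix a small $(m-m')\times(r-r')$ block $M''$ in spacelike directions, $m'\ge2$. Then $M'\mapsto W(M'\oplus M'')$ is exceptional for $\Sigma(m',r')$.
\end{lemma}

\noindent{\it Proof:} For $k$ in the smaller spacetime, $\ell(\eta',\eta'')$ is even in $\eta''$. Let $v$ be a simple polarization of the smaller theory. After a perturbation, the kernel $K$ of the full theory has constant dimension along this root. Its elements are $xv+v''$ with $v''\in\mathbb R^{r-r'}$. Parity and (\ref{pert}) give
$$
C(xv+v'')=\delta\omega(v)\,x\left(x^2\langle v,v\rangle+3\langle v'',v''\rangle\right).
$$
The limits of nearly orthonormal polarizations at generic nearby points of the full theory span $K$, and $C$ vanishes on them. One of them has $x\ne0$, so $\delta\omega(v)=0$. Q.E.D.

\medskip

Put $\kappa=k\cdot k$ and $\xi=M^*k$. Along a slice, $X$ changes to $X+\xi\eta^T+\eta\xi^T+\kappa\eta\eta^T$. In an eigenbasis of $X$, second order perturbation of the eigenvalues gives
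\begin{equation}
\tfrac12A(\eta,\eta)=\kappa\sum_i h_i\eta_i^2+2\sum_{i,j}W_{ij}\xi_i\xi_j\eta_i\eta_j+\sum_{i<j}d_{ij}(\xi_i\eta_j+\xi_j\eta_i)^2,
\label{symbol}
\end{equation}
where $d_{ij}=(h_i-h_j)/(t_i-t_j)$. If $\kappa\ne0$, we can also write
$$
X=Y+\zeta\zeta^T,\qquad \zeta=\xi/\sqrt\kappa .
$$
The real symmetric matrix $Y$ is constant on the slice, and $\zeta$ is an affine coordinate on it. If $m=r$, then $\det Y=0$.

Suppose a sheet lies in the zero set of a nonzero analytic function which is constant on slices. Near a generic point the sheet coincides with this zero set, so it satisfies (\ref{CE}). In particular, we may always assume $\kappa\neq0$ when checking (\ref{CE}).

\section{Geometry of the four families}

The arguments of this section are unaffected by a rescaling $t\to\gamma t$ of either sign.

\subsection{Family I}

The minors of $M$ are affine on slices. By the Cauchy--Binet formula, each $e_j$ is therefore at most quadratic in $\eta$. Differentiating $\ell+a\ell^2$ three times gives
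\begin{equation}
(1+2a\ell)\,C(\eta)=-6a\,\ell'(\eta)\,A(\eta,\eta),
\label{quad}
\end{equation}
which implies (\ref{CE}). The function $B_w$ corresponds to $a=w/4$, $c_j=w^{j-1}$.

\subsection{Family II}

By the end of section 2, we may assume that $1+Y$ has distinct nonzero eigenvalues $z_i^2$. Generically the components $\zeta_i$ in its eigenbasis are nonzero, since otherwise $\xi$ is orthogonal to an eigenvector of $X$.

Put $\psi(z)=\prod(z+s_i)$. Then $\psi(z)\psi(-z)=\det(1+X-z^2)$, so
$$
\zeta_i={\rm const}_i\sqrt{\psi(z_i)\psi(-z_i)} .
$$
The polynomials $\psi(z)$ and $\psi(-z)$ are coprime. Hence the coefficients of $\psi$ are local coordinates on the slice, and $\ell$ is affine in them. In these coordinates the Hessian of $\ell-\pi\cdot\zeta$ is
$$
\sum_i\pi_i\zeta_i\theta_i^2,\qquad
\theta_i=\frac12\left(\frac{\delta\psi(z_i)}{\psi(z_i)}-\frac{\delta\psi(-z_i)}{\psi(-z_i)}\right).
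$$

The forms $\theta_i$ are independent. Indeed, if they all vanish, the polynomial $\delta\psi(z)\psi(-z)-\delta\psi(-z)\psi(z)$ has degree less than $2r$ and $2r$ roots. Then $\psi$ divides $\delta\psi$, so $\delta\psi=0$.

A kernel vector $\delta\psi$ thus has $\theta_i=0$ whenever $\pi_i\ne0$. For such $i$, the function $\zeta_i$ is affine along the line $\psi+\varepsilon\,\delta\psi$. So $\ell-\pi\cdot\zeta$ is constant on this line, and (\ref{CE}) follows.

\subsection{Families III and IV}

\begin{proposition}\label{env}
Let $m=r\ge2$. Let $\alpha,\beta\ne0,w,c$ be analytic functions of a parameter $u$ such that
$$
1,\ \ w,\ \ c,\ \ \beta-w\alpha,\ \ w\alpha^2-2\alpha\beta,\ \
\beta^2w^j\ (0\le j\le r-3),\ \ \beta^2w^{r-2}-c^2
$$
lie in a three-dimensional space $\mathcal E$ of analytic functions. Suppose that $\Lambda=\alpha+\frac12\beta B_w+c\sqrt{e_r}$ has a nondegenerate stationary point $u$ which is not constant as a function of $M$. Then the stationary value is exceptional.
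\end{proposition}

\noindent{\it Proof:} We check (\ref{CE}) for $\Lambda-\pi\cdot\zeta$ as a function of $(u,\zeta)$. Let $y_1,\dots,y_{r-1}$ and $y_r=0$ be the eigenvalues of $Y$, and put $Q(w)=\prod(1+wy_i)=\sum Q_jw^j$. Then
$$
P(w)=Q(w)+\sum_i w\zeta_i^2\prod_{j\ne i}(1+wy_j),\qquad \sqrt{e_r}=\zeta_r\sqrt{Q_{r-1}} .
$$

Suppose first that $Q(w)=0$ at the given point. For this value of $u$, the function $\Lambda$ is affine in $\zeta$. Since $r\ge2$, the kernel of the Hessian contains a vector with $\delta u=0$, and the cubic form vanishes on it.

If $Q(w)\ne0$, the Hessian in $\zeta$ is nondegenerate. Eliminating $\zeta$ amounts to passing to the dual quadric. It leaves a function $R(u)$ satisfying $\Phi(u,R)=0$, where
$$
\Phi=w(R-\alpha)^2+2\beta(R-\alpha)-\beta^2\,\frac{Q(w)-1}{w}
+\sum_{i<r}\pi_i^2(1+wy_i)+\left(\pi_r-c\sqrt{Q_{r-1}}\right)^2 .
$$
Here $\Phi_R=2\beta Q/\sqrt P\ne0$. By hypothesis, $\Phi(\cdot,R_0)\in\mathcal E$ for every constant $R_0$.

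At a characteristic point $R'=R''=0$. If $R_0$ is the value of $R$ there, $\Phi(\cdot,R_0)$ has a triple zero. At a generic point of a sheet the Wronskian of $\mathcal E$ is nonzero, because $u$ is not constant. Hence $\Phi(\cdot,R_0)\equiv0$. So $R$ is constant and $R'''=0$. Q.E.D.

\medskip

For III take $c=0$ and $\mathcal E={\rm span}(1,w,\beta^2)$. We have
$$
\beta-w\alpha=-b,\qquad w\alpha^2-2\alpha\beta=2b-1-\beta^2,\qquad
\beta^2w=\beta^2-b^2-(1-2b)w .
$$
For $b=1/2$ we also have $\beta^2w^2=\beta^2w-w/4$.

For IV take $c=\tau$ and $\mathcal E={\rm span}(1,x,\tau)$. Here $\beta-w\alpha=1+px$ and $w\alpha^2-2\alpha\beta=-qx$. The conditions on $p,q,\nu,\varkappa$ make the remaining functions affine in $x$. Thus all functions of Theorem \ref{main} are exceptional.

We shall need the restriction of III to $t_r=0$:
\begin{equation}
W|_{t_3=0}=b+(1-b)(s_1+s_2)+bs_1s_2,\qquad
W|_{t_4=0}=\tfrac12\left(1+e_2(s_1,s_2,s_3)\right)
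\label{faceIII}
\end{equation}
for $D=6$ and $D=8$, respectively. To obtain it, let $\epsilon_j$ be the elementary symmetric functions of three positive numbers $s_i$, and put $z^2=1-1/w$. Then
$$
\frac1w\left(1+\sqrt{\frac{\prod(1+w(s_i^2-1))}{1-w}}\right)
=1-z^2+\sqrt{(\epsilon_2+z^2)^2-(\epsilon_3+\epsilon_1z^2)^2/z^2}.
$$
This is stationary at $z^2=-\epsilon_3/\epsilon_1$, with value $1+\epsilon_2$.

In III the function to be made stationary is $(b+\beta\sqrt P)/w$. Moreover $\beta^2=b^2(1+w(s_*^2-1))/(1-w)$ with $s_*=(1-b)/b$. This gives the second formula in (\ref{faceIII}). Taking $s_3=s_*$ gives the first for $0<b<1$, and analytic continuation in complex $b\ne1$ gives it in general.

\section{Odd dimensions}

\begin{proposition}\label{odd}
If $W$ is exceptional for $\Sigma(m,r)$ with $m>r$, then
\begin{equation}
h_iW_{iii}=3W_{ii}^2\qquad(i=1,\dots,r),
\label{ode}
\end{equation}
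and $W$ is equivalent to a member of family I or II.
\end{proposition}

\noindent{\it Proof:} By Lemma \ref{trunc} we may fix $t_2,\dots,t_r$ and pass to $\Sigma(2,1)$. There $\ell''=2\kappa h_1+4\xi^2W_{11}$ and $\ell'''=12\kappa\xi W_{11}+8\xi^3W_{111}$. Eliminating $\kappa$ gives (\ref{ode}), the equation known for a single invariant \cite{Boi}, \cite{DMS}. For $r=1$ its solutions form family I. If $W_{11}\equiv0$, then $W$ is affine in each $t_i$ and belongs to I.

Otherwise, on an open set,
$$
W=\phi_0+\phi_1\varrho,\qquad \varrho=\sqrt{t_1-\phi_2},
$$
where $\phi_0$, $\phi_1\neq0$ and $\phi_2$ depend on $t_2,\dots,t_r$. Write primes for $t_2$-derivatives. Equation (\ref{ode}) with $i=2$ is an identity between Laurent polynomials in $\varrho$. The coefficient of $\varrho^{-5}$ in $h_2W_{222}-3W_{22}^2$ is
$$
-\tfrac38\,\phi_0'\,\phi_1\,(\phi_2')^3 .
$$
By analyticity and symmetry, either $\phi_0$ or $\phi_2$ is constant. In the first case $(W-\phi_0)^2$ is affine in each $t_i$, which gives I. In the second case $W$ is affine in each $\sqrt{t_i-\phi_2}$, which gives II. Q.E.D.

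\medskip

With Lemma \ref{red}, this proves Theorem \ref{main} for odd $D$. It also classifies the exceptional $O(r)$-invariant theories of $r$ scalar fields in more than $r$ dimensions.

\section{Even dimensions}

Now $m=r$. Put $n=r-1$ and $W^0=W|_{t_r=0}$. In this section all derivatives of $W$ are evaluated at $t_r=0$.

By Lemma \ref{trunc}, $W^0$ is exceptional for $\Sigma(r,n)$, so Proposition \ref{odd} applies to it. By (\ref{ode}) there are functions $\gamma_i$, independent of $t_i$, such that $s_ih_i$ is independent of $t_i$, where now $s_i=\sqrt{1+\gamma_it_i}$. For $i\le n$ put
$$
V_i=h_r-s_i^2h_i,\qquad \sigma_i=\frac{2(s_i-1)}{\gamma_i}\quad(\sigma_i=t_i\ \mbox{ if }\gamma_i=0).
$$
By symmetry $V_i$ vanishes at $t_i=0$. For Born--Infeld theory $V_i\equiv0$.

\begin{lemma}\label{two}
Let $W$ be exceptional for $\Sigma(2,2)$.

(a) $W$ is determined by $W^0$ and $V_1$.

(b) If $V_1\not\equiv0$, then $s_1t_1/V_1$ is a polynomial of degree at most two in $\sigma_1$.
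\end{lemma}

For $r\ge3$ put
$$
g_i=\frac1{h_i},\quad \lambda_{ij}=\frac{g_i-g_j}{t_i-t_j},\quad
\mu_{ij}=\lambda_{ij}+2g_i^2W_{ii},\quad G=\frac{\lambda_{12}-\lambda_{1r}}{t_2-t_r}.
$$
For $i\le n$ we have $\mu_{ij}=\lambda_{ij}-\gamma_ig_i/s_i^2$.

\begin{lemma}\label{three}
Let $W$ be exceptional, $r\ge3$ and $G\not\equiv0$. Then $V_i\not\equiv0$, and the functions
$$
\rho_i=s_i^2\left(2t_i\,\partial_i\log V_i-1\right)
$$
satisfy $\rho_i^2=1+\chi t_i$ for a function $\chi$ which is the same for all $i$. Moreover
\begin{equation}
(1+\chi t_1)\mu_{12}=(1+\chi t_2)\mu_{21}.
\label{chi}
\end{equation}
\end{lemma}

The case $W^0=B_\gamma$ needs separate attention. Rescale so that $\gamma\in\{0,1\}$, and put $S=s_1\cdots s_n$. Then all $V_i$ equal $V=h_r-S$. If $V\not\equiv0$, put $U=Se_n/V$. By Lemmas \ref{trunc} and \ref{two}, $U$ is a symmetric polynomial of degree at most two in each $\sigma_i$. It is nonzero at $t=0$, because $e_n$ divides $V$.

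Twice the function IV, with $w_0=\gamma$, is of this kind. Let $f$ be the derivative of $\alpha+\frac12\beta B_w$ with respect to $x$ at $x=0$. The stationary value in IV is $\frac12B_\gamma-e_r/(4f)+O(e_r^2)$. Hence $U=-2Sf$, that is,
\begin{equation}
U=\begin{cases}
2(p-\nu)S-\left(2p+q+(n-2)\nu\right)S^2+\nu\,e_{n-1}(s_1^2,\dots,s_n^2), & \gamma=1,\\[1mm]
-q-pe_1+\frac14\nu\,(e_1^2-4e_2), & \gamma=0 .
\end{cases}
\label{U}
\end{equation}
In both cases $U=-q$ at $t=0$.

\begin{lemma}\label{poly}
Let $n\ge2$, $W^0=B_\gamma$ and $V\not\equiv0$, with $U$ a polynomial as above. Suppose that $(\rho_i^2-1)/t_i$ is independent of $i$. Then either $\gamma=1$ and $V$ is a constant multiple of $\prod(s_i-1)$, or $U$ has the form (\ref{U}). In the latter case $p^2+q\nu=0$. If $n=3$, then also $\nu(2p+q\gamma)=0$. If $n\ge4$, then $p=\nu=0$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{main} for even $D$:} Apply Lemmas \ref{trunc} and \ref{two}(a) to the variables $t_1,t_r$. They show that an exceptional $W$ is determined by $W^0$ and $h_r$. The listed functions are exceptional, so it suffices to find one with the same $W^0$ and $h_r$.

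If $r=2$, then $W^0=B_\gamma$. Either $V\equiv0$ and $W=B_\gamma$, or $U$ is a polynomial of degree at most two, nonzero at $t=0$. Every such polynomial has the form (\ref{U}), so $W$ is in IV. From now on $r\ge3$.

\medskip
{\it Case 1: $G\equiv0$.} The points $(t_i,g_i)$, $i\le r$, are collinear. So $h_i=h_r/(1+wt_i)$ for some function $w$, and $W^0$ determines $h_r$. We need only find a listed function with the same $W^0$ and with $G\equiv0$. Note that $dW^0$ is proportional to $\sum w^{j-1}de_j$.

If $w$ is constant, $W^0$ is a function of $\sum w^{j-1}e_j$. By (\ref{ode}) it belongs to I with $c_j=w^{j-1}$. The same formula in $r$ variables has $G\equiv0$.

If $w$ is not constant, $W^0$ is not in I, so we may take it in II. Then $dW^0$ is a constant linear form in the coefficients of $\psi(z)=\prod_{i\le n}(z+s_i)$. For $z^2=1-1/w$ we have $P(w)=w^n\psi(z)\psi(-z)$. Hence this form is a combination of $\delta\psi(z)$ and $\delta\psi(-z)$ for infinitely many $z$, where $\deg\delta\psi<n$.

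For $n\ge4$ this is impossible, since evaluations at four distinct points are independent. For $n=3$ the form must be a multiple of the coefficient of $z$, so $W^0$ is equivalent to $e_2(s)$. For $n=2$, $W^0$ is equivalent to $(1-b)(s_1+s_2)+bs_1s_2$, and $b\ne1$ because $w$ is not constant. By (\ref{faceIII}), both possibilities are restrictions of III. Family III has $G\equiv0$, since $h_i=\beta\sqrt P/(2(1+wt_i))$.

\medskip
{\it Case 2: $G\not\equiv0$ and $\mu_{12}\not\equiv0$.} Equation (\ref{chi}) determines $\chi$ from $W^0$. Indeed, if the coefficient of $\chi$ vanished, we would get $\mu_{12}=\mu_{21}=0$. So $W^0$ determines $\rho_i$ up to sign. If $V_i$ vanishes to order $N\ge1$ at $t_i=0$, then $\rho_i=2N-1>0$ there. This fixes the sign.

Consider two exceptional extensions of $W^0$ with $G\not\equiv0$. The difference $\delta$ of their functions $h_r$ satisfies
$$
2t_is_i^2\,\partial_i\delta=(\rho_i+s_i^2)\,\delta,\qquad i=1,\dots,n .
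$$
This system has at most a one-dimensional space of solutions. So all possible $h_r$ lie on one affine line.

The family containing $W^0$ already provides a whole line of functions $h_r$. In I one varies $c_r$. In II one writes $W^0$ in terms of $e_j(s_1-1,\dots,s_n-1)$, uses the same formula in $r$ variables, and adds a multiple of $\prod_{i\le r}(s_i-1)$. At most one of these extensions has $G\equiv0$. So the two lines coincide, and $W$ is in I or II.

\medskip
{\it Case 3: $G\not\equiv0$ and $\mu_{12}\equiv0$.} By symmetry, $g_j=g_i(1+\gamma_it_j)/(1+\gamma_it_i)$ for all $i,j\le n$. Hence the $\gamma_i$ are all equal, and therefore constant. It follows that $W^0=B_\gamma$.

We apply Lemmas \ref{three} and \ref{poly}. The multiples of $\prod(s_i-1)$ are realized by II. Formula (\ref{U}) is realized by IV for $n=2,3$. For $n\ge4$, $U$ is a multiple of $S^2$. This is realized by I with $a=\gamma/4$, $c_j=\gamma^{j-1}$ for $j<r$, and a suitable $c_r$. Q.E.D.

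\medskip

\noindent{\bf Remark.} The dimensions $4$, $6$ and $8$ really do have additional solutions. The argument of Case 1, applied in $r$ variables, shows that III lies outside I and II for $D=8$, and for $D=6$ unless $b=1/2$. For $D=4$, families I and II give only $U$ proportional to $s_1^2$ or $s_1(1+s_1)$.

\medskip

\noindent{\it Proof of Corollary \ref{cor}:} If $W\ne B_\gamma$, then $V=s_1t_1/U$, so $V'(0)\ne0$. On the other hand $V'(0)=W_{11}(0)+W_{12}(0)$, which depends only on the quartic terms and vanishes for $B_w$. Duality invariance is the equation $h_1h_2=1$ \cite{DMS}, which also gives $W_{11}(0)+W_{12}(0)=0$. Q.E.D.

\section{Appendix}

\subsection{Proof of Lemma \ref{two}}

We omit the index $1$ from $t,s,\sigma,\gamma,V,\xi$. Take $M={\rm diag}(E,\varepsilon)$ with $E\ne0$, and $k=(\omega,1)$. Whenever the second column of $M$ vanishes, (\ref{symbol}) is diagonal. With $\Gamma=\kappa s^2-\gamma\xi^2$ it gives
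\begin{equation}
A_{11}=\frac{2h_1\Gamma}{s^2},\qquad
A_{22}\big|_{\Gamma=0}=-\frac{2\xi^2V}{s^2t}.
\label{diag}
\end{equation}
So the two roots at $\varepsilon=0$ are distinct if $V\neq0$.

(a) Let $\tilde W\ne W$ be exceptional, with the same $W^0$ and $V$. Then $W-\tilde W=(\det M)^{2N}\phi$, where $N\ge2$ and $\phi\ne0$ at $\varepsilon=0$ for generic $E$. Since $\det(M+k\otimes\eta)=E\varepsilon+E\eta_2+\varepsilon\omega\eta_1$, we get
$$
A-\tilde A=O(\varepsilon^{2N-2}),\qquad
C-\tilde C=c\,\varepsilon^{2N-3}\eta_2^3+O(\varepsilon^{2N-2}),\quad c\ne0 .
$$
We obtain a contradiction by finding unit polarizations $\eta$ of $W$, for a sequence $\varepsilon\to0$, such that $\eta_2$ stays away from zero, $C(\eta)=0$ and $\tilde C(\eta)=O(\varepsilon^{2N-2})$.

If $V\not\equiv0$, follow the simple root whose polarization at $\varepsilon=0$ is $(0,1)$. The roots and polarizations of $W$ and $\tilde W$ differ by $O(\varepsilon^{2N-2})$, and (\ref{CE}) for $\tilde W$ gives the estimate.

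If $V\equiv0$, it suffices to compare $W$ with the Born--Infeld extension $\tilde W$ of $W^0$. By (\ref{quad}), $\tilde C(\eta)$ is a bounded multiple of $\tilde A(\eta,\eta)=(\tilde A-A)(\eta,\eta)$. For generic $\varepsilon$ we choose $\eta$ with $|\eta_2|\ge1/2$ from a nearly orthonormal basis of polarizations.

(b) On a slice through a point with $\varepsilon=0$ and $V\ne0$, write
$$
\ell=\ell_0(\eta_1)+\ell_1(\eta_1)\,\eta_2^2+O(\eta_2^4).
$$
Along the line $\eta_2=0$ the quantity $\Gamma$ is constant. Also $\ell_0={\rm const}+\beta\sigma$ with the constant $\beta=sh_1$, and $\ell_0''=2\beta\Gamma/s^3$. For $\Gamma=0$ it follows that $\sigma$ is affine in $\eta_1$, so $\sigma'=2\xi/s$ is constant. Then (\ref{diag}) shows that $\ell_1$ is a nonzero constant multiple of $V/t$.

For small $\pi$, eliminate $\eta_2$ from $\ell-\pi\eta_2$. The result is
$$
R=\ell_0-\frac{\pi^2}{4\ell_1}+O(\pi^4).
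$$
Since $\partial\Gamma/\partial\omega\ne0$, for a given $\eta_1$ we can solve $R''=0$ for $\omega$. This gives $8\beta\Gamma=\pi^2s^3(1/\ell_1)''+O(\pi^4)$. The root is simple, so $R'''=0$ there. The terms of order $\pi^2$ yield
$$
\left(s^3(1/\ell_1)''\right)'=0\qquad\mbox{for }\Gamma=0 .
$$
As $s=1+\gamma\sigma/2$, the function $1/\ell_1$ is a combination of $1$, $\sigma$ and $\sigma^2/s$. Hence $st/V$ has degree at most two in $\sigma$. Q.E.D.

\subsection{Proof of Lemma \ref{three}}

Suppose that $V_1\equiv0$. By symmetry $V_2\equiv0$, so $g_i=g_rs_i^2$ and $\lambda_{ir}=\gamma_ig_i/s_i^2$ for $i=1,2$. If $W^0$ is in I, this equals $4a/(1+2aW^0)$. If $W^0$ is in II, it equals $\gamma g_r$ with $\gamma$ constant. In both cases $\lambda_{1r}=\lambda_{2r}$, so $G\equiv0$, contrary to the hypothesis. Thus $V_i\not\equiv0$.

For the remaining assertions, Lemma \ref{trunc} and symmetry let us assume $r=3$. For the moment allow $t_3\ne0$. For diagonal $M$ we have $\kappa=\sum\kappa_i$ and $\xi_i^2=t_i\kappa_i$, where $\kappa_i$ are the signed squares of the components of $k$. Consider the cone
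\begin{equation}
\sum h_i\kappa_i=0 .
\label{cone}
\end{equation}
Up to a common factor it is parametrized by $h_i\kappa_i=(\theta-t_i)/\Delta_i$, where $\Delta_i=\prod_{j\ne i}(t_i-t_j)$.

Let $N$ be the matrix of (\ref{symbol}) in the variables $h_i\xi_i\eta_i$. We use the identity
$$
\kappa h_i+\sum_{j\ne i}d_{ij}\xi_j^2=\sum_jh_j\kappa_j+t_i\sum_{j\ne i}d_{ij}\kappa_j .
$$
On the cone it gives, for any $j\ne i$,
$$
N_{ij}=g_ig_j(2W_{ij}+d_{ij}),\qquad
N_{ii}=\mu_{ij}+G(t_i-t_j)+\frac{G\Delta_i}{\theta-t_i}.
$$
These expressions remain regular at $t_3=0$. There, for $i=1,2$,
\begin{equation}
\mu_{i3}=\frac{g_ig_3V_i}{s_i^2t_i},\qquad
N_{i3}=g_ig_3\left(2\partial_iV_i-\frac{V_i}{t_i}\right)=\rho_i\mu_{i3}.
\label{rho}
\end{equation}

We claim that $\det N(\theta)\equiv0$ at $t_3=0$. There $(0,0,1)$ is a polarization for every $k$ on the cone. It is simple for generic $\theta$, because the upper $2\times2$ minor of $N$ has residue $G\Delta_1\mu_{23}\ne0$ at $\theta=t_1$.

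Follow its wave curve, on which $\eta_3$ becomes nonzero while $\partial\ell/\partial\eta_3$ stays zero. On the slice the third column of $M$ is $\eta_3k$, so
$$
\frac{\partial\ell}{\partial\eta_3}=2\eta_3\sum h_i\kappa_i ,
$$
where $h_i$ and $\kappa_i$ refer to the current $M$. Hence the wave curve stays on the cone (\ref{cone}). It consists of characteristic points with all $\xi_i\neq0$, apart from the initial one. So $\det N=0$ along it, and the claim follows by continuity.

Write $N=N^0+G\Delta(\theta-T)^{-1}$, with $\Delta={\rm diag}(\Delta_i)$ and $T={\rm diag}(t_i)$. The pencil $N^0(\theta-T)+G\Delta$ is singular, so it has a polynomial kernel vector $u(\theta)$. The symmetry of $N^0$ gives
$$
(\theta-\theta')\,u(\theta')^T\Delta\,u(\theta)=0 .
$$
An isotropic subspace of a nondegenerate ternary form has dimension at most one. So $u$ may be taken constant.

Put $u_i=y_i/\Delta_i$. Isotropy reads $\sum y_i^2/\Delta_i=0$, which says that the points $(t_i,y_i^2)$ are collinear. For distinct $i,j,l$, the $i$th row of the pencil at $\theta=t_l$ gives
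$$
\mu_{ij}y_i=N_{ij}y_j .
$$
By (\ref{rho}), $y_3\ne0$ and $y_i=\rho_iy_3$. Collinearity now gives $\rho_i^2=1+\chi t_i$. Finally $\mu_{12}y_1^2=N_{12}y_1y_2=\mu_{21}y_2^2$, which is (\ref{chi}). Q.E.D.

\subsection{Proof of Lemma \ref{poly}}

Let $(x,y)=(s_1,s_2)$ if $\gamma=1$, and $(x,y)=(t_1,t_2)$ if $\gamma=0$. Write
$$
U=\sum_{i,j=0}^2u_{ij}x^iy^j=U_0+U_1x+U_2x^2,\qquad u_{ij}=u_{ji},
$$
where the $u_{ij}$ are polynomials in the other variables. By hypothesis $Z=U^2(\rho_1^2-1)/t_1$ is symmetric in $x$ and $y$.

\medskip
{\it The case $\gamma=1$.} Here $\rho_1U=-U_0+(2U_0+U_2)x^2+U_1x^3$, so
$$
Z=2U_0U_1x+\left(U_1^2+4U_0(U_0+U_2)\right)x^2+2U_1(2U_0+U_2)x^3+U_1^2x^4 .
$$
Since $Z$ must vanish at $y=0$, we get $u_{01}=0$ and $u_{00}(u_{00}+u_{02})=0$. Compare the coefficients of $xy^2$, $xy^3$, $xy^4$, $x^2y^4$, $x^3y^4$ with their mirror images:
$$
u_{00}u_{12}=u_{00}u_{11}=u_{02}u_{12}=0,
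$$
$$
u_{11}^2=u_{12}^2+4u_{02}(u_{02}+u_{22}),\qquad u_{12}(2u_{02}+u_{22}-u_{11})=0 .
$$

If $u_{00}\not\equiv0$, then $U=u_{00}(1-x^2)(1-y^2)$. This vanishes at $t=0$, so $u_{00}\equiv0$.

If $u_{12}\not\equiv0$, then $U=u_{11}xy(1\pm x)(1\pm y)$, and the sign is plus for the same reason. By symmetry $U$ is a constant multiple of $\prod s_i(1+s_i)$. This is the first alternative of the lemma.

If $u_{12}\equiv0$, the only pairs of exponents occurring in $U$ are $(1,1)$, $(2,2)$, $(2,0)$ and $(0,2)$. Hence
$$
U=K_1S+K_2S^2+K_0\,e_{n-1}(s_1^2,\dots,s_n^2),
$$
which has the form (\ref{U}). The relation $u_{11}^2=4u_{02}(u_{02}+u_{22})$ becomes
$$
K_1^2=4K_0(K_0+K_2)\,s_3^2\cdots s_n^2+4K_0^2\,e_{n-3}(s_3^2,\dots,s_n^2),
$$
where the last term is absent for $n=2$. For $n=2$ this is $p^2+q\nu=0$. For $n=3$ it splits into $\nu(2p+q)=0$ and $p^2=2p\nu$, which together give $p^2+q\nu=0$. For $n\ge4$ it forces $K_0=K_1=0$, that is, $p=\nu=0$.

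\medskip
{\it The case $\gamma=0$.} Here $\rho_1U=U_0-U_1x-3U_2x^2$, so
$$
-\tfrac14Z=U_0U_1+2U_0U_2x-U_1U_2x^2-2U_2^2x^3 .
$$
Comparing $x^3y^4$ and then $x^3y^2$ with their mirror images gives $u_{22}=u_{12}=0$. The monomials $x$, $x^2$, $x^3$ give
$$
u_{01}^2=u_{00}(2u_{02}-u_{11}),\qquad u_{01}(u_{11}+2u_{02})=u_{02}(u_{11}+2u_{02})=0 .
$$
Since $u_{00}\ne0$, it follows that $u_{11}=-2u_{02}$ and $u_{01}^2=4u_{00}u_{02}$. Thus
$$
U=K_0+K_1e_1+K_2(e_1^2-4e_2),
$$
which has the form (\ref{U}). At $t=0$ the relation $u_{01}^2=4u_{00}u_{02}$ reads $K_1^2=4K_0K_2$, that is, $p^2+q\nu=0$. For $n\ge3$ its coefficient of $t_3$ gives $K_1K_2=0$, and hence $p=\nu=0$. Q.E.D.

\end{document}
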